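\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cond}{cond}

\title[Volumes of random sections of symmetric convex bodies]{Limit theorems for the volumes of random sections of arbitrary symmetric convex bodies}
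\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the volume of the intersection of an arbitrary origin-symmetric convex body in $\R^n$ with a uniform random subspace of dimension $k$ and codimension $d$. For $k$ larger than a universal constant, every such body has a position in which the relative variance of this volume is at most $Cd^2/(n^2k)$. In particular, most half-dimensional sections then have the same volume up to a factor $1+O(n^{-1/2})$. In an arbitrary position we find an asymptotic formula for the relative variance as $k,d\to\infty$. When it stays bounded, we prove a Central Limit Theorem for the log-volume under a non-degeneracy condition which in general cannot be weakened. As corollaries, volumes of random sections of symmetric isotropic bodies concentrate in the optimal range $d=o(n)$, and in $M$-position the volumes of proportional sections are asymptotically log-normal with bounded variance.
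\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for volumes of high-dimensional random sets are usually proved one model at a time, starting from an explicit formula for the volume. Examples are random projections of the cube \cite{PPZ} and random sections of $\ell_p^n$-balls \cite{APS,PTT}. Asymptotic Geometric Analysis offers statements about random sections of all convex bodies \cite{AGM,BGVV}, but at a much coarser scale. In this article we obtain precise fluctuation results for general symmetric convex bodies.

Let $K\subset\R^n$ be an origin-symmetric convex body and let $H$ be a Haar distributed subspace of dimension $k$ and codimension $d=n-k$. We are interested in the random variable
\[
W=\frac{\Vol_k(K\cap H)}{\E\Vol_k(K\cap H)}.
\]

Let us recall what is known. If $K$ is isotropic, the estimates of Hensley \cite{Hen}, Ball \cite{Ball} and Milman--Pajor \cite{MP}, combined with the solution of the slicing problem by Klartag and Lehec \cite{KL}, give $C^{-d}\le W\le C^d$. The results of Alonso-Guti\'errez--Bastero--Bernu\'es--Paouris \cite{ABBP} on random sections also concern the $d$-th root of the volume. Likewise, V.~Milman's $M$-position determines the volume of a random proportional section up to a factor $C^n$ (see \cite{AGM}). For the volume itself, the pointwise version of Klartag's Central Limit Theorem \cite{K07}, due to Eldan and Klartag \cite{EK}, shows that most sections of an isotropic body have nearly the same volume when $d\le n^c$, for a small universal $c>0$. For $d=1$, Klartag \cite{K26} recently proved that a typical marginal density is within $C/n$ of the Gaussian one in $L_2(\R)$.

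Fluctuations have been identified for the balls $B_p^n$, whose expected section volumes were studied by Koldobsky and Lifshits \cite{KoL}. Adamczak, Pivovarov and Simanjuntak \cite{APS} showed that $n^{3/2}(W-1)$ is asymptotically Gaussian for fixed $d$ and $p<2$, and obtained a corresponding theorem for $d=1$ and all $p$. Prochno, Th\"ale and Tuchel \cite{PTT} treated fixed $k$. Both proofs use the product structure behind $B_p^n$.

Our goal is to show that convexity and symmetry suffice, and that $d$ need not be small. The answer is expressed through one parameter. Let $\Theta$ be a random unit vector with density proportional to $\|\theta\|_K^{-k}$ and put
\[
\tau=\frac{nd}{k}\,\Big|\E\,\Theta\otimes\Theta-\frac1nI\Big|^2,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. It turns out that $\tau\in[0,1]$. Informally, our results are the following.

\begin{itemize}
\item Every symmetric convex body has a position with $\tau=0$, and there $\Var W\le Cd^2/(n^2k)$ for $k\ge C$ (Theorem \ref{thm:position}). For $d\le n/2$ this order is attained by the cube.
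\item In every position, $1/\E W^2=\sqrt{1-\tau}+o(1)$ as $k,d\to\infty$, uniformly in $K$ (Theorem \ref{thm:variance}).
\item If $k,d\to\infty$ and $\tau$ stays away from $1$, then $\log W$ is asymptotically Gaussian, unless its fluctuations are exceptionally small. We also describe the limit laws for fixed $d$ (Theorem \ref{thm:CLT}).
\item For isotropic $K$ we have $\Var W\le Cd/n$ when $d\le n/2$, and $\Var W\le C(d/n)^3$ when $d\le\sqrt n$ (Corollary \ref{cor:iso}). Thus concentration holds for all $d=o(n)$, a range which cannot be enlarged, and for fixed $d$ the scale $n^{-3/2}$ found in \cite{APS} is a universal upper bound.
\item In $M$-position the factor $C^n$ mentioned above can be replaced, with high probability, by a constant (Corollary \ref{cor:M}).
\end{itemize}

We expand $W$ in spherical harmonics, using the diagonal form of the Radon transform as in Klartag--Regev \cite{KR} and Grupel \cite{Gru}. The main input is the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, which we apply twice. Applied to $K$, it shows that the measure $\|x\|_K^{-k}e^{-|x|^2/2}dx$, although not log-concave, satisfies the Poincar\'e inequality with constant $1$. This controls the low harmonics. Applied in a quantitative form to rotations of $K\times K$, it controls the high harmonics. The resulting picture, with a log-normal limit and second moment $(1-\tau)^{-1/2}$, resembles the one found by Aizenman, Lebowitz and Ruelle \cite{ALR} for the Sherrington--Kirkpatrick model at high temperature. For the sharp estimates when $d/n$ is small we also use the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}.

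Section \ref{sec:notation} fixes the notation, Section \ref{sec:main} contains the statements and Section \ref{sec:tools} the auxiliary results. The variance estimates are proved in Section \ref{sec:variance}, the limit theorem in Section \ref{sec:CLT} and the corollaries in Section \ref{sec:cor}. Section \ref{sec:examples} gives examples showing sharpness.

\section{Notation}\label{sec:notation}

The letters $C,c$ denote positive universal constants which may vary from place to place. Subscripts such as $C_\eps$ indicate dependence on a parameter. We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the $L_p$ norm. For a symmetric matrix $M$ let $q_M(x)=\ip{Mx}{x}$. The orthogonal projection onto $H$ is $P_H$, the uniform probability measure on $S^{n-1}$ is $d\theta$, and $(x)_j=x(x+1)\cdots(x+j-1)$.

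Symmetrization of tensors is denoted by $\Sym$. For a symmetric tensor $S$ of order $\ell$ on $\R^n$, we write $S(v)$ and $S(M)$ for its contractions with a vector and a matrix, $\tr S=S(I)$, and $S^\circ$ for its orthogonal projection onto the traceless tensors. The kernel of this projection consists of the tensors $\Sym(I\otimes U)$ with $U$ symmetric. We have
\begin{equation}\label{eq:trace}
|S-S^\circ|\le C_\ell\, n^{-1/2}|\tr S|.
\end{equation}
Indeed, if $S-S^\circ=\Sym(I\otimes U)$, then its squared norm equals $\ip{\tr S}{U}$ and is at least $c_\ell n|U|^2$. For $\ell=4$ we put $\|S\|_*=\max(\sup_{|v|=1}|S(v)|,\ \sup_{|M|=1}|S(M)|)$.

A function $\varphi\colon\R^n\to[0,\infty)$ is \emph{admissible} if it is even, log-concave and $0<\int\varphi<\infty$. Throughout,
\[
k\ge2,\qquad d=n-k\ge1,\qquad r=\min(d,k),\qquad m=\frac{dk}{n},
\]
so that $m\le r\le 2m$. When dealing with sequences we suppress the index $n$.

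\section{Main results}\label{sec:main}

It is convenient to work with an admissible function $\varphi$, the case of a body being $\varphi=\mathbf 1_K$. Let $H$ be a Haar distributed $k$-dimensional subspace and let
\[
W=\frac{\int_H\varphi}{\E\int_H\varphi},\qquad \sigma^2=\log\E W^2 .
\]
Let $\Theta$ be a random unit vector with density $h(\theta)\propto\int_0^\infty t^{k-1}\varphi(t\theta)\,dt$ with respect to $d\theta$. Define
\begin{equation}\label{eq:parameters}
A=d\,\E\,\Theta\otimes\Theta,\qquad a=\|A\|,\qquad \tau=\frac{|A^\circ|^2}{m},
\end{equation}
where $A^\circ=A-\frac dnI$. None of these objects changes when $\varphi$ is dilated. Note that $\tau=0$ whenever the orthogonal symmetries of $\varphi$ act irreducibly on $\R^n$.

\begin{theorem}\label{thm:position}
Among the volume preserving linear images of a symmetric convex body in $\R^n$ there is one, say $K$, which maximizes $\E\Vol_k(K\cap H)$. It satisfies $\tau=0$ and, if $k\ge C$,
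\[
\frac{\Var\Vol_k(K\cap H)}{(\E\Vol_k(K\cap H))^2}\le C\,\frac{d^2}{n^2k}.
\]
\end{theorem}

Extremal positions of this kind and the associated isotropy conditions were studied by Bastero and Romance \cite{BR}; a Gaussian relative is due to Bobkov \cite{Bob}. The new assertion is the variance bound, which is a special case of the next theorem.

\begin{theorem}\label{thm:variance}
For every admissible $\varphi$ we have $d/n\le a\le1$ and $0\le\tau\le1$. Moreover:
\begin{itemize}
\item[(i)] As $m\to\infty$, uniformly in $n,k$ and $\varphi$,
\[
\frac1{\E W^2}=\sqrt{1-\tau}+o(1).
\]
\item[(ii)] For every $\eps\in(0,1)$, if $\tau\le1-\eps$ and $a^2/m\le c_\eps$, then
\[
\frac\tau2\le\Var W\le C_\eps\Big(\tau+\frac{a^3}{m}\Big).
\]
\end{itemize}
\end{theorem}

Thus, when $k,d\to\infty$, the variance of $W$ is eventually bounded if and only if $\limsup\tau<1$. In this regime we identify the limit law.

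\begin{theorem}\label{thm:CLT}
Consider admissible functions on $\R^n$ and dimensions $k=k(n)$, $n\to\infty$, such that
\begin{equation}\label{eq:nondeg}
\frac{\sigma m}{a^2}\to\infty .
\end{equation}
\begin{itemize}
\item[(i)] If $k,d\to\infty$ and $\limsup\tau<1$, then $(\log W+\sigma^2/2)/\sigma$ converges in distribution to $\cN(0,1)$.
\item[(ii)] If $d$ is fixed and $a\to0$, then the L\'evy distance between the laws of $(W-1)/\sigma$ and
\[
\Big(1-\frac{\tau}{2\sigma^2}\Big)_+^{1/2}g-\frac1{2d\sigma}\sum_{i=1}^n\alpha_i\chi_i^2
\]
tends to zero. Here $\alpha_i$ are the eigenvalues of $A^\circ$, $g$ is standard Gaussian, the $\chi_i^2$ are chi-squared with $d$ degrees of freedom, and all these variables are independent. In particular the limit is $\cN(0,1)$ if $\tau=0$.
\end{itemize}
\end{theorem}

Next we specialize to two classical positions. We call $\varphi$ isotropic if it is a probability density with covariance matrix $I$.

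\begin{cor}\label{cor:iso}
Let $\varphi$ be admissible and isotropic, and let $n\ge C$. Then $\Var W\le Cd/n$ for $d\le n/2$. If $d\le\sqrt n$, then $a\le Cd/n$ and $\Var W\le C(d/n)^3$.
\end{cor}

A symmetric convex body $K$ is in $M$-position with constant $b$ if $\Vol_n(K\cap B)\ge e^{-bn}\Vol_n(K)$, where $B$ is the centered Euclidean ball with the same volume as $K$.

\begin{cor}\label{cor:M}
Fix $b,\eps>0$. Let $K\subset\R^n$, $n\to\infty$, be symmetric convex bodies which are isotropic or in $M$-position with constant $b$, and let $\eps n\le d\le(1-\eps)n$. Then $\limsup\tau\le1-c_{b,\eps}$, and the L\'evy distance between the law of $\log W$ and $\cN(-\sigma^2/2,\sigma^2)$ tends to zero. In particular $W$ and $1/W$ are bounded in probability.
\end{cor}

Finally, the order of the bound in Theorem \ref{thm:position} for $k\ge\eps n$, the range $d=o(n)$ in Corollary \ref{cor:iso}, and condition \eqref{eq:nondeg} cannot be improved in general.

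\begin{prop}\label{prop:examples}
\begin{itemize}
\item[(i)] Let $K=B_p^n$ with fixed $p\in[1,\infty]\setminus\{2\}$, and let $k\ge\eps n$. There is a continuous nowhere vanishing function $\gamma_p$ on $[0,1)$ such that
\[
\Var W=(1+o(1))\,\gamma_p(d/n)^2\,\frac{d(d+2)}{8nk^2},
\]
and $(W-1)/\sigma$ converges in distribution to $\cN(0,1)$.
\item[(ii)] There are isotropic symmetric convex bodies for which $W$ has a non-degenerate log-normal limit whenever $d/n$ converges to a point of $(0,1)$.
\item[(iii)] There are symmetric convex bodies for which, with $k=d=n/2$, we have $\tau\to0$ and $c\le\sigma m/a^2\le C$, while $(W-1)/\sigma$ has a non-Gaussian limit.
\end{itemize}
\end{prop}

\begin{remark}
For fixed $d$, part (i) recovers the asymptotic normality proved in \cite{APS} in the convex range and includes the case $p>2$, $d>1$ left open there. The June 2022 version of \cite{APS} has $d(d+5)/16$ in place of $d(d+2)/8$. The two agree for $d=1$. The difference comes from the variance of $\sum_{i\ne j\le d}(g_i^2-1)(g_j^2-1)$, which equals $8d(d-1)$ and is taken there to be $4d(d-1)$.
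\end{remark}

\begin{remark}
We do not determine the limit law when $\tau\to1$ or when $k$ is bounded. Symmetry and convexity are both used in an essential way, so we do not treat $B_p^n$ with $p<1$.
\end{remark}

\section{Tools}\label{sec:tools}

\subsection{Log-concave random vectors}

\begin{theorem}\label{thm:known}
Let $Y$ be a centered random vector in $\R^n$ with a log-concave density and covariance $\Sigma$.
\begin{itemize}
\item[(i)] \textup{(\cite{BKL}; see also \cite{BK})} $\Var f(Y)\le C\|\Sigma\|\,\E|\nabla f(Y)|^2$ for locally Lipschitz $f$.
\item[(ii)] \textup{(\cite{KL})} If $\Sigma=I$, the density of $Y$ is bounded by $C^n$.
\item[(iii)] \textup{(\cite{Pao}; see \cite[Chapter 5]{BGVV})} $\E|Y|^{-p}\le C^p(\tr\Sigma)^{-p/2}$ for $1\le p\le c(\tr\Sigma/\|\Sigma\|)^{1/2}$.
\end{itemize}
\end{theorem}

Applying (i) to $\Sigma^{-1/2}Y$ gives the following inequality, proved earlier by Letwin \cite{Let}:
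\begin{equation}\label{eq:quadratic}
\Var q_M(Y)\le C|\Sigma^{1/2}M\Sigma^{1/2}|^2 .
\end{equation}

\subsection{A quantitative (B)-inequality}

Let $\lambda$ be the probability measure with density proportional to $\varphi(x)e^{-|x|^2/2}$, where $\varphi$ is admissible, and let $A_\lambda$ be its covariance. With expectations taken under $\lambda$, consider the quadratic forms
\[
\cP(f)=\E|\nabla f|^2-\Var f,\qquad \cQ(f)=\tfrac12\E|\nabla f|^2-\Var f .
\]
We use the same letters for the associated bilinear forms. The first two assertions below are due to Brascamp--Lieb \cite{BL} and Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}. The third is a stability estimate. Like the estimates in \cite{HLRV}, which are expressed through the inradius, it comes from tracking the deficit in the proof of \cite{CFM}; see also \cite{Put}.

\begin{lemma}\label{le:B}
The form $\cP$ is nonnegative on polynomials, so that $A_\lambda\preceq I$. The form $\cQ$ is nonnegative on even polynomials. For every symmetric matrix $D$,
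\begin{equation}\label{eq:stability}
\cQ(q_D)\ge\tfrac16\tr\big(D^2A_\lambda(I-A_\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
Convolving $\varphi$ with a narrow Gaussian density, we may assume that it is smooth and positive. Let $L=\Delta+\ip{\nabla\log\varphi-x}{\nabla}$. The functions $Lu$, $u\in C_c^\infty$, are dense among the mean zero functions in $L_2(\lambda)$ (see \cite{CFM}), and Bochner's formula gives $\E(Lu)^2\ge\E|\nabla^2u|^2+\E|\nabla u|^2$. Hence, if $f$ is the sum of a polynomial and a function in $C_c^\infty$,
\begin{equation}\label{eq:dual}
\Var f=\sup_u\big(2\E\ip{\nabla f}{\nabla u}-\E(Lu)^2\big)\le\sum_i\cS(\partial_if),\qquad
\cS(g):=\sup_{w\in C_c^\infty}\E\big(2gw-w^2-|\nabla w|^2\big).
\end{equation}
Since $\cS(g)\le\E g^2$, we get $\cP(f)\ge0$. Next,
\begin{equation}\label{eq:identity}
\E\big(2gw-w^2-|\nabla w|^2\big)=(\E g)^2+\tfrac12\Var g-(\E(w-g))^2-2\Var(w-g/2)-\cP(w).
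\end{equation}
Thus $\cS(g)\le(\E g)^2+\frac12\Var g$, and \eqref{eq:dual} yields
\begin{equation}\label{eq:improved}
\cP(f)\ge\tfrac12\E|\nabla f-\E\nabla f|^2 .
\end{equation}
For even $f$ this says that $\cQ(f)\ge0$.

Now let $g=\ip vx$. Given $w$, put $\Delta_w=\Var(w-g/2)+\cP(w)$, $b=\E\nabla w$ and $w_0=w-\ip bx$. By \eqref{eq:improved}, $\Var w_0+\cP(w_0)=\E|\nabla w_0|^2\le2\Delta_w$. Both forms are nonnegative, so
\begin{align*}
6\Delta_w&\ge\Var\ip{b-v/2}{x}+\cP(\ip bx)\\
&=\ip{A_\lambda(b-v/2)}{b-v/2}+\ip{(I-A_\lambda)b}{b}\ge\tfrac14\ip{A_\lambda(I-A_\lambda)v}{v}.
\end{align*}
In the last step we minimized over $b$. By \eqref{eq:identity}, $\cS(g)\le\frac12\E g^2-\frac1{24}\ip{A_\lambda(I-A_\lambda)v}{v}$. Using this in \eqref{eq:dual} with $f=q_D$ and $v=2De_i$ gives \eqref{eq:stability}.
\end{proof}

\begin{lemma}\label{le:flow}
Let $D$ be symmetric, let $\lambda_s$ have density proportional to $\varphi(e^{-sD}x)e^{-|x|^2/2}$, and let $\E_s,\cQ_s$ refer to $\lambda_s$. Put $\Phi(s)=-\log\int\varphi(y)\exp(-|e^{sD}y|^2/2)\,dy$. Then $\Phi'=\E_sq_D$, $\Phi''=\cQ_s(q_D)$ and, for even polynomials $f$,
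\[
\frac{d}{ds}\E_sf=\cQ_s(q_D,f),\qquad \Big|\frac d{ds}\E_sf\Big|^2\le\Phi''(s)\,\cQ_s(f),\qquad \Big|\frac d{ds}A_{\lambda_s}\Big|^2\le2\Phi''(s).
\]
\end{lemma}

\begin{proof}
Substituting $x=e^{sD}y$ and differentiating, we get $\Phi'=\E_sq_D$ and $\frac d{ds}\E_sf=\E_s\ip{Dx}{\nabla f}-\Cov_s(q_D,f)$. This gives the identities. The inequalities follow from the Cauchy--Schwarz inequality for $\cQ_s$ and from $\cQ_s(q_M)\le2\E_s|Mx|^2\le2|M|^2$.
\end{proof}

\subsection{Cumulants}

The cumulant tensor $\kappa_\ell$ of a measure is the $\ell$-th derivative at zero of its logarithmic Laplace transform. In \cite{BKL,BK} the Poincar\'e inequality is deduced from bounds on cumulants and Appell polynomials. We need the easy converse, with a refinement.

\begin{lemma}\label{le:cumulants}
Let $\lambda$ be an even probability measure with covariance $A_\lambda$ and with Laplace transform finite near zero. Assume that $\Var f\le\vartheta\,\E|\nabla f|^2$ for all polynomials $f$. Then $\|\kappa_4\|_*\le6\vartheta^2$ and, for $\ell\ge2$,
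\[
|\kappa_{\ell+1}(v)|^2\le(\ell!)^2\vartheta^\ell\ip{A_\lambda v}{v}.
\]
If $\vartheta=1$, then also $|\kappa_{\ell+1}(v)|^2\le(\ell!)^2\ip{(I-A_\lambda)v}{v}$.
\end{lemma}

\begin{proof}
Define symmetric tensors $\mathcal A_\ell(x)$ by $e^{\ip zx}/\int e^{\ip zy}d\lambda(y)=\sum_\ell\ip{\mathcal A_\ell(x)}{z^{\otimes\ell}}/\ell!$. For a symmetric $S$ of order $\ell$ put $p_S=\ip{S}{\mathcal A_\ell}$. The generating function shows that for $\ell\ge1$
\[
\E p_S=0,\qquad \partial_ip_S=\ell\,p_{S(e_i)},\qquad \E\ip vx p_S=\ip{\kappa_{\ell+1}(v)}{S}.
\]
By induction, $\E|\nabla p_S|^2\le(\ell!)^2\vartheta^{\ell-1}|S|^2$ and $\E p_S^2\le(\ell!)^2\vartheta^\ell|S|^2$. The Cauchy--Schwarz inequality gives the displayed bound. For $\ell\ge2$ we have $\E\nabla p_S=0$, so $\E\ip vxp_S=-\cP(\ip vx,p_S)$. If $\vartheta=1$, the form $\cP$ is nonnegative, and the Cauchy--Schwarz inequality for $\cP$ gives the last claim. Finally, $A_\lambda\preceq\vartheta I$ and
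\[
\ip{\kappa_4(M)}{M'}=\Cov(q_M,q_{M'})-2\tr(MA_\lambda M'A_\lambda)\le6\vartheta^2|M||M'|.
\]
Together with the case $\ell=3$ this bounds $\|\kappa_4\|_*$.
\end{proof}

\subsection{Spherical harmonics and the Radon transform}

Let $Rh$ be the average of $h$ over $S^{n-1}\cap H$. Polar coordinates give $W=Rh$. The function $h$ is bounded and even. Let $h_j$ be its component of degree $2j$ and let $f_j=Rh_j$, so that $W=\sum_{j\ge0}f_j$ in $L_2$ and $f_0=1$.

Let $\Theta'$ be an independent copy of $\Theta$. For real $0<p<n-1$ put
\[
V(p)=\frac{\E(1-\ip{\Theta}{\Theta'}^2)^{-p/2}}{\int(1-\theta_1^2)^{-p/2}d\theta},\qquad
\Lambda_j(p)=\frac{(1/2)_j\,(p/2)_j}{((n-1)/2)_j\,((n-p)/2)_j}.
\]

\begin{lemma}\label{le:Radon}
We have $V(p)=\sum_j\Lambda_j(p)\|h_j\|_2^2$. The $f_j$ are orthogonal and $\|RY\|_2^2=\Lambda_j(d)\|Y\|_2^2$ for every spherical harmonic $Y$ of degree $2j$. In particular $\E W^2=V(d)$.
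\end{lemma}

\begin{proof}
By the Funk--Hecke formula, the normalized kernel $(1-\ip{\theta}{\theta'}^2)^{-p/2}$ acts on harmonics of degree $2j$ as multiplication by
\[
\E\,{}_2F_1\big(-j,\,j+\tfrac n2-1;\,\tfrac{n-1}2;\,B\big),\qquad B\sim\mathrm{Beta}\big(\tfrac{n-p-1}2,\tfrac12\big).
\]
This equals ${}_3F_2(-j,j+\frac n2-1,\frac{n-p-1}2;\frac{n-1}2,\frac{n-p}2;1)$, which is $\Lambda_j(p)$ by the Pfaff--Saalsch\"utz formula. Two independent uniform points of $S^{n-1}\cap H$ have a rotation invariant joint law, and their inner product has density proportional to $(1-t^2)^{(k-3)/2}$. Hence their joint density with respect to $d\theta\,d\theta'$ is the normalized kernel with $p=d$. This proves the remaining claims.
\end{proof}

Let $X=\chi\,\Theta$, where $\chi^2$ is chi-squared with $d$ degrees of freedom and independent of $\Theta$. Then $\Cov X=A$. Put $M_j=(\E X^{\otimes2j})^\circ$, so that $M_1=A^\circ$. For a traceless $S$ of order $2j$ and $Y(\theta)=\ip S{\theta^{\otimes2j}}$, Gaussian integration gives
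\[
\|Y\|_2^2=\frac{(2j)!}{4^j(n/2)_{2j}}|S|^2,\qquad RY=\frac{(1/2)_j}{(k/2)_j}\ip{S}{P_H^{\otimes j}},\qquad \int Yh\,d\theta=\frac{\ip S{M_j}}{2^j(d/2)_j}.
\]
Together with Lemma \ref{le:Radon} this yields
\begin{equation}\label{eq:fj}
f_j=L_j(M_j),\qquad L_j(S):=b_j\ip{S}{P_H^{\otimes j}}=(-1)^jb_j\ip S{P_{H^\perp}^{\otimes j}},\qquad b_j=\frac{(n/2)_{2j}}{2^jj!\,(d/2)_j(k/2)_j},
\end{equation}
and
\begin{equation}\label{eq:norm}
\|L_j(S)\|_2^2=w_j|S|^2,\qquad w_j=\frac{b_j}{2^j((n-1)/2)_j}.
\end{equation}
Note that $c_jm^{-j}\le w_j\le(Cj)^{2j}m^{-j}$, and that $2^jj!\,m^jw_j\to1$ as $m\to\infty$. In particular
\begin{equation}\label{eq:f1}
\|f_1\|_2^2=\frac{n+2}{2(n-1)}\,\tau .
\end{equation}

We also use two standard consequences of the logarithmic Sobolev inequality on $SO(n)$, whose constant is of order $1/n$ (see \cite{AGM,BGL}). First, for a traceless matrix $M$ the variable $\ip M{P_H}$ is centered and subgaussian with parameter $C|M|/\sqrt n$. Second, $f_j$ lifts to an eigenfunction of the Laplacian on $SO(n)$ with eigenvalue at most $C_jn$, so by hypercontractivity
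\begin{equation}\label{eq:hyper}
\|f_j\|_4\le C_j\|f_j\|_2 .
\end{equation}

\subsection{Gaussian approximation}

\begin{theorem}\label{thm:Gauss}
\begin{itemize}
\item[(i)] \textup{(\cite{Cha,NPR})} If a function $F$ of a standard Gaussian vector and its weak derivatives of first and second order are in $L_4$, then
\[
d_{TV}\big(F,\cN(\E F,\Var F)\big)\le\frac{C}{\Var F}\,\big\||\nabla F|\big\|_4\,\big\|\|\nabla^2F\|\big\|_4 .
\]
\item[(ii)] \textup{(\cite{NP,NR})} Consider a sequence in the fourth Wiener chaos with convergent variances, such that the contractions of orders $1,2,3$ of its kernels with themselves tend to zero. Then it converges in law to a Gaussian variable. Jointly with any sequence in the second chaos which converges in law, it converges to a pair of independent variables.
\end{itemize}
\end{theorem}

We will apply this to an $n\times r$ standard Gaussian matrix $G$. Write $G^+=(G^TG)^{-1}G^T$. Since $r\le n/2$, the small ball estimate for the least singular value \cite{CD} gives
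\begin{equation}\label{eq:smin}
\big\|\|G^+\|\big\|_8\le Cn^{-1/2}\qquad(n\ge C).
\end{equation}
The projection $P=GG^+$ is Haar distributed and independent of $G^TG$. The derivatives in a direction $\Delta$ are
\begin{equation}\label{eq:derivatives}
\partial_\Delta P=(I-P)\Delta G^++\big((I-P)\Delta G^+\big)^T,\qquad \partial_\Delta G^+=-G^+\Delta G^++G^+(G^+)^T\Delta^T(I-P).
\end{equation}
Our functions will be smooth outside the set of matrices of rank less than $r$. Almost every line in a coordinate direction misses this set, so their classical derivatives, when integrable, are weak derivatives.

\section{Proofs of Theorems \ref{thm:position} and \ref{thm:variance}}\label{sec:variance}

We use the abbreviations
\[
\omega=\frac a{\sqrt m},\qquad \eta=\sqrt\tau+\omega .
\]

\subsection{Preliminary steps}

Let $\mu_s$ be the probability measure with density proportional to $\varphi(e^{-s}x)e^{-|x|^2/2}$, and let $A_s$ be its covariance. Put $a_s=\|A_s\|$, $u=u(s)=\tr A_s$ and
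\[
\psi(s)=-d\cdot s-\log\int\varphi(y)\exp(-e^{2s}|y|^2/2)\,dy .
\]
By Lemma \ref{le:flow}, $\psi'=u-d$ and $\psi''=2u-\Var_s|x|^2\ge0$. The function $u$ is real analytic, with limits $0$ at $-\infty$ and $n$ at $+\infty$. In fact $\psi''>0$. Otherwise \eqref{eq:stability} would give $A_s=I$ for some $s$, hence $u=n$ on a half-line, contradicting analyticity. After a dilation of $\varphi$ we may assume that
\begin{equation}\label{eq:scale}
u(0)=d .
\end{equation}
This normalization is in force whenever we write $A_0$ or $a_0$.

Let $\nu$ be the probability measure on $\R$ with density proportional to $e^{-\psi}$. The mixture $\mu=\int\mu_s\,d\nu(s)$ has density proportional to $e^{-|x|^2/2}\int_0^\infty t^{k-1}\varphi(tx)\,dt$, that is, to $|x|^{-k}e^{-|x|^2/2}h(x/|x|)$. Hence $\mu$ is the law of $X$ and $A=\E_\nu A_s$. Put
\[
\xi(s)=\Big|\int_0^s\sqrt{\psi''}\Big|,\qquad \zeta=1+\xi .
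\]

\begin{lemma}\label{le:mixture}
\begin{itemize}
\item[(i)] $\Var_\mu f\le\E_\mu|\nabla f|^2$ for all polynomials $f$.
\item[(ii)] $\E_\nu\xi^2\le1$, $\|\zeta\|_{L_p(\nu)}\le Cp$ for $p\ge1$, and $\nu(\xi^2\le2t)\ge t/2$ for $t\in(0,1]$.
\item[(iii)] $|A_s-A_0|\le\sqrt2\,\xi$, $|A-A_0|\le\sqrt2$, $u\le d\zeta^2$ and $|u-d|\le\sqrt d\,\zeta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Brascamp--Lieb inequality \cite{BL} states that $\Var_\nu F\le\E_\nu(F')^2/\psi''$. For even $f$, Lemma \ref{le:flow} therefore gives
\[
\Var_\mu f=\E_\nu\Var_sf+\Var_\nu(\E_sf)\le\E_\nu\big(\Var_sf+\cQ_s(f)\big)=\tfrac12\E_\mu|\nabla f|^2 .
\]
For odd $f$ we have $\E_sf=0$, and (i) follows from Lemma \ref{le:B}. Even and odd functions are orthogonal for both sides of (i), so (i) holds in general.

By the Cauchy--Schwarz inequality $\xi^2\le s\psi'(s)$, and $\E_\nu s\psi'(s)=1$. By the Brascamp--Lieb inequality, the law of $\int_0^s\sqrt{\psi''}$ has Poincar\'e constant at most $1$. It therefore has exponential tails, which bounds the moments of $\zeta$. The interval $J=\{s\colon s\psi'(s)\le2\}$ satisfies $\nu(J)\ge1/2$. Since $\psi$ is convex with minimum at $0$, we have $\xi^2\le2t$ on $tJ$ and $\nu(tJ)\ge t\nu(J)$. This proves (ii).

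The first two claims of (iii) follow from Lemma \ref{le:flow} and (ii). Since $u'=\psi''\le2u$, we have $(\sqrt u)'\le\sqrt{\psi''}$. Thus $|\sqrt u-\sqrt d|\le\xi$, which gives the other two.
\end{proof}

Part (i) is close in spirit to the extension of the (B)-theorem to rotationally invariant measures in \cite{CR}. Since $0\preceq A\preceq I$ and $\tr A=d$, we have $d/n\le a\le1$ and $|A^\circ|^2\le d-d^2/n=m$. This is the first assertion of Theorem \ref{thm:variance}. It also shows that $\eta\le3$.

When $a$ is small we need a finer comparison of the matrices $A_s$.

\begin{lemma}\label{le:small}
There is a universal $a_*\in(0,1/4)$ such that if $\min(a,a_0)\le a_*$, then $a/2\le a_0\le2a$ and
\begin{equation}\label{eq:small}
|A-A_0|\le Ca^{3/2},\qquad \Big|A_s-\frac udA_0\Big|\le Ca^{3/2}\zeta^8\quad\text{for all }s .
\end{equation}
If moreover $ad\le a_*$, then the covariance $\Sigma$ of the density $\varphi/\int\varphi$ satisfies $\|\Sigma\|\le4a\tr\Sigma$.
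\end{lemma}

\begin{proof}
Let $e$ be a top unit eigenvector of $A_0$ and $v(s)=\ip{A_se}{e}$. By Lemma \ref{le:flow}, $|v'|^2\le2v\psi''$, so $\sqrt v\ge\sqrt{a_0}-\xi$. Lemma \ref{le:mixture}(ii) with $t=a_0/8$ gives $a\ge\E_\nu v\ge a_0^2/64$. Hence $a_0$ is as small as we wish if $a_*$ is small.

Put $B_s=A_s/u$ and $\beta_s=\|B_s\|=a_s/u$, so that $|B_s|^2\le\beta_s$. By Lemma \ref{le:flow},
\[
A_s'=2A_s-\Cov_s(|x|^2,x\otimes x).
\]
By \eqref{eq:quadratic}, $\Var_s|x|^2\le Ca_su$ and $|A_s'-2A_s|\le Ca_s^{3/2}u^{1/2}$. Therefore
\[
|B_s'|=\frac1u\big|A_s'-2A_s+B_s\Var_s|x|^2\big|\le C\beta_s^{3/2}u,\qquad u'\ge(2-C\beta_su)\,u .
\]
Regard $B_s$ as a function of $u$. As long as $\beta_su\le c$, we obtain $|dB_s/du|\le C\beta_s^{3/2}$.

Consider the interval $J=\{s\colon|u-d|\le c_1\beta_0^{-1/2}\}$, where $c_1$ is a small constant. If $s\in J$ and $\beta_s\le2\beta_0$, then $\beta_su\le2a_0+2c_1\sqrt{a_0}\le c$. A continuity argument starting at $s=0$ shows that on all of $J$
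\begin{equation}\label{eq:window}
|B_s-B_0|\le C\beta_0^{3/2}|u-d|\le\beta_0/2 .
\end{equation}
By Lemma \ref{le:mixture}(iii), it follows that $|A_s-uB_0|\le Ca_0^{3/2}\zeta^4$ on $J$. Outside $J$ the same lemma gives $\sqrt{a_0}\,\zeta^2\ge c_1$, and so
\[
|A_s-uB_0|\le|A_s-A_0|+|u-d|\,|B_0|\le3\zeta^2\le Ca_0^{3/2}\zeta^8 .
\]
Since $\E_\nu u=d$, averaging gives $|A-A_0|\le Ca_0^{3/2}$. Hence $a/2\le a_0\le2a$, and \eqref{eq:small} follows. If $ad\le a_*$, then $J$ contains $(-\infty,0]$. As $B_s\to\Sigma/\tr\Sigma$ for $s\to-\infty$, the last claim follows from \eqref{eq:window}.
\end{proof}

\subsection{Low harmonics}

Let $\lambda$ be an even measure. Its moment tensor of order $2j$ is a sum over the partitions of $\{1,\ldots,2j\}$ into blocks of even size. Each partition contributes the symmetrized tensor product of the cumulants of its blocks. There are at most $(2j)^{2j}$ partitions. After taking traceless parts, each factor $\kappa_2=A_\lambda$ may be replaced by $A_\lambda^\circ$. Neither $\Sym$ nor $S\mapsto S^\circ$ increases the norm.

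By Lemmas \ref{le:mixture}(i) and \ref{le:cumulants}, the cumulants of $\mu$ satisfy
\begin{equation}\label{eq:cum-mu}
|\kappa_{2i}|^2\le((2i)!)^2\min\big(\tr A,\tr(I-A)\big)\le2((2i)!)^2m\qquad(i\ge2).
\end{equation}

\begin{prop}\label{prop:fixed}
For each $j\ge1$,
\begin{equation}\label{eq:Wick}
\big|M_j-(2j-1)!!\,\Sym\big((A^\circ)^{\otimes j}\big)\big|\le C_jm^{(j-1)/2}.
\end{equation}
Moreover $\|f_j\|_2^2=\frac{(1/2)_j}{j!}\tau^j+o(1)$ as $m\to\infty$, uniformly in $n,k,\varphi$.
\end{prop}

\begin{proof}
Let $B=A^\circ$ and $S=\Sym(B^{\otimes j})$. We have $\|B\|\le1$ and $|B|^2=\tau m\le m$. The partitions into pairs contribute $(2j-1)!!\,S^\circ$ to $M_j$. Every other partition has at most $j-1$ blocks, so by \eqref{eq:cum-mu} it contributes at most $C_jm^{(j-1)/2}$. Since $\tr B=0$, for $j\ge2$ we have $|\tr S|\le|B^2||B|^{j-2}\le m^{(j-1)/2}$. Now \eqref{eq:trace} gives \eqref{eq:Wick}.

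The number $|S|^2$ is the average of the inner products of $B^{\otimes j}$ with its $(2j)!$ index permutations. The $2^jj!$ permutations preserving the pairing give $|B|^{2j}$. The others give products of at most $j-1$ traces $\tr B^{2i}\le m$. Hence $|M_j|^2=(2j-1)!!\,m^j(\tau^j+o(1))$, and we conclude by \eqref{eq:norm}.
\end{proof}

\begin{prop}\label{prop:low}
For all $j\ge1$ we have $\|f_j\|_2\le(Cj)^{Cj}\eta^{\lceil j/2\rceil}$. Moreover, there is a traceless symmetric tensor $T$ of order four with
\begin{equation}\label{eq:T}
|M_2-T|\le Cm\eta^2,\qquad |T|^2\le Ca^3m,\qquad \|T\|_*\le Ca^2 .
\end{equation}
\end{prop}

\begin{proof}
We claim that $\mu$ is a mixture of even measures $\lambda$ whose cumulants satisfy
\begin{equation}\label{eq:components}
|A_\lambda^\circ|\le C\zeta^8m^{1/2}\eta,\qquad |\kappa_{2i}|\le(Ci\zeta)^{Ci}a^{i-1/2}m^{1/2}\quad(i\ge2),\qquad \|\kappa_4\|_*\le C\zeta^{16}a^2 .
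\end{equation}
If $a>a_*$, take $\lambda=\mu$ and use \eqref{eq:cum-mu} and Lemma \ref{le:cumulants}. If $a\le a_*$, take $\lambda=\mu_s$. In this case $d\le2m$ and $u\le2m\zeta^2$, while \eqref{eq:small} gives the first bound in \eqref{eq:components} and $a_s\le Ca\zeta^8$. By Theorem \ref{thm:known}(i), Lemma \ref{le:cumulants} applies with $\vartheta=Ca\zeta^8$ and gives the other two bounds.

Observe that $a^{i-1/2}m^{1/2}\le m^{i/2}\eta^{i-1}$. Thus a block of size $2i$ contributes at most $(Ci\zeta)^{Ci}m^{i/2}\eta^{\max(1,i-1)}$. For any partition, the total exponent of $\eta$ lies between $\lceil j/2\rceil$ and $j$. Summing over partitions and averaging with Lemma \ref{le:mixture}(ii), we get $|M_j|\le(Cj)^{Cj}m^{j/2}\eta^{\lceil j/2\rceil}$. By \eqref{eq:norm} this proves the first claim.

Let $\bar\kappa$ be the average of $\kappa_4$ over the mixture and let $T=\bar\kappa^\circ$. Then $M_2-T$ is the average of $3(\Sym(A_\lambda^\circ\otimes A_\lambda^\circ))^\circ$, so the first two bounds in \eqref{eq:T} follow from \eqref{eq:components}. Since $|\tr\bar\kappa|\le\sqrt n\,\|\bar\kappa\|_*$, inequality \eqref{eq:trace} gives $|T-\bar\kappa|\le C\|\bar\kappa\|_*$, and the third bound follows.
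\end{proof}

\subsection{High harmonics}

The key step is the following reverse H\"older inequality.

\begin{prop}\label{prop:reverse}
If $\tau\le1-\eps$ and $m\ge C_\eps$, then $V(d+\delta)\le CV(d)$ for $\delta=c_\eps m\le m/2$.
\end{prop}

\begin{proof}
For $z=(x,y)\in\R^{n\times2}$ let $\Gamma=z^Tz$ and $q=\ip xy/(|x||y|)$. Let $\mathbb Q$ be the probability measure on pairs $(z,S)$, with $S$ a positive definite $2\times2$ matrix, whose density is proportional to
\[
\varphi(x)\varphi(y)(\det S)^{(d-3)/2}e^{-\tr(S\Gamma)/2}.
\]
Integration in $S$ produces a constant multiple of $(\det\Gamma)^{-d/2}=|x|^{-d}|y|^{-d}(1-q^2)^{-d/2}$. The denominator in the definition of $V(p)$ increases with $p$. Therefore
\begin{equation}\label{eq:ratio}
V(d+\delta)\le V(d)\,\E_{\mathbb Q}(1-q^2)^{-\delta/2}.
\end{equation}

\emph{Step 1: reduction to $S$.} Write $S=O\operatorname{diag}(e^{2s_1},e^{2s_2})O^T$ with $O$ orthogonal, let $s=(s_1,s_2)$, and put $\ell(t)=\min(t^2,t)$. Under $\mathbb Q$ the matrix $U=\Gamma^{1/2}S\Gamma^{1/2}$ is independent of $z$ and has the standard Wishart law with $d$ degrees of freedom. With probability at least $1/2$ its condition number satisfies $\log\cond U\le C/\sqrt d$. Also $\cond\Gamma\le\cond S\cdot\cond U$. On this event,
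\[
(1-q^2)^{-1/2}\le\frac{\tr\Gamma}{2\sqrt{\det\Gamma}}=\cosh\big(\tfrac12\log\cond\Gamma\big)\le\cosh\big(\sqrt2|s|+C/\sqrt d\big)\le e^{8\ell(|s|)+C/d}.
\]
By independence, for $\delta\le d$,
\begin{equation}\label{eq:toS}
\E_{\mathbb Q}(1-q^2)^{-\delta/2}\le C\,\E_{\mathbb Q}e^{8\delta\ell(|s|)} .
\end{equation}
Fix $O$ and define $\tilde\varphi(z)=(\varphi\otimes\varphi)(zO^T)$, an admissible function on $\R^{2n}$. The Jacobian of the spectral decomposition of $S$ is the difference of its eigenvalues. Hence the conditional density of $s$ given $O$ is proportional to $|\sinh(s_1-s_2)|e^{-\Psi(s)}$, where
\[
\Psi(s)=-d(s_1+s_2)-\log\iint\tilde\varphi(x,y)\exp\big(-(e^{2s_1}|x|^2+e^{2s_2}|y|^2)/2\big)\,dx\,dy .
\]

\emph{Step 2: growth of $\Psi$.} Let $\tilde A_s$ be the covariance of the density proportional to $\tilde\varphi(e^{-s_1}x,e^{-s_2}y)e^{-|z|^2/2}$, and let $\Pi_1,\Pi_2$ be the projections onto the two copies of $\R^n$. Then $\tilde A_0=A_0\oplus A_0$. By Lemmas \ref{le:B} and \ref{le:flow}, $\Psi$ is convex, $\partial_i\Psi=\tr(\Pi_i\tilde A_s)-d$, $\nabla\Psi(0)=0$, and
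\[
|\tilde A_s-\tilde A_0|^2\le2\ip s{\nabla\Psi(s)},\qquad \nabla^2\Psi(s)\succeq\tfrac16\min_iv_i(s)\,I,\qquad v_i(s):=\tr\big(\Pi_i\tilde A_s(I-\tilde A_s)\big).
\]
The first inequality is obtained by integrating along the segment $[0,s]$. By Lemma \ref{le:mixture}(iii),
\[
v_i(0)=m-|A_0^\circ|^2\ge m-(\sqrt{\tau m}+\sqrt2)^2\ge\eps m/2 .
\]
Let $N_s=\tilde A_s$ if $d\le k$, and $N_s=I-\tilde A_s$ otherwise. Then $v_i(s)=\tr(\Pi_iN_s)-|N_s\Pi_i|^2$ and $|N_0\Pi_i|^2\le r\le2m$. Put $c_1=(\eps/28)^2$. If $|s|\le1$ and $|\nabla\Psi(s)|\le c_1m$, then $|N_s-N_0|^2\le2c_1m$, so that
\[
v_i(s)\ge v_i(0)-7\sqrt{c_1}\,m\ge\eps m/4,\qquad\text{and hence}\qquad \nabla^2\Psi(s)\succeq2c_1m\,I .
\]
Let $w\in\R^2$ with $|w|\le c_1m$. The solution of $\nabla\Psi(s(t))=tw$ with $s(0)=0$ has speed at most $|w|/(2c_1m)\le1/2$ while it stays in the unit disc. It therefore exists up to $t=1$, and $|s(1)|\le|w|/(2c_1m)$. By convexity, for every $s$,
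\[
\Psi(s)\ge\Psi(s(1))+\ip w{s-s(1)}\ge\Psi(0)+\ip ws-\frac{|w|^2}{2c_1m}.
\]
Choosing $w=c_1m\min(|s|,1)\,s/|s|$, we obtain $\Psi(s)-\Psi(0)\ge\frac12c_1m\,\ell(|s|)$.

\emph{Step 3: integration along rays.} Let $e\in\R^2$ be a unit vector and $\gamma=c_1m/4$. By Step 2 and convexity, $\frac d{dt}\Psi(te)\ge2\gamma\min(t,1)$. Thus $\Psi(te)-\gamma\ell(t)$ is nondecreasing for $t\ge0$. Given $O$ and $s/|s|=e$, the variable $|s|$ has density proportional to $t\sinh(bt)e^{-\Psi(te)}$, where $b=|e_1-e_2|\le\sqrt2$. It is therefore stochastically dominated by the density proportional to $t\sinh(bt)e^{-\gamma\ell(t)}$. For $\delta=\gamma/16$ and $\gamma\ge6$ we get
\[
\E_{\mathbb Q}e^{8\delta\ell(|s|)}\le\frac{\int_0^\infty t^2e^{\sqrt2t-\gamma\ell(t)/2}\,dt}{\int_0^\infty t^2e^{-\gamma\ell(t)}\,dt}\le C,
\]
since both integrals are of order $\gamma^{-3/2}$. Together with \eqref{eq:ratio} and \eqref{eq:toS} this ends the proof.
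\end{proof}

\begin{prop}\label{prop:high}
Let $\eps\in(0,1)$ and $N\ge1$. If $\tau\le1-\eps$ and $\omega\le c_{\eps,N}$, then $\sum_jj^N\|f_j\|_2^2\le C_{\eps,N}$.
\end{prop}

\begin{proof}
By Lemma \ref{le:Radon}, for $0<\delta<k-1$,
\[
V(d+\delta)=\sum_jR_j\|f_j\|_2^2,\qquad R_j=\frac{\Lambda_j(d+\delta)}{\Lambda_j(d)}\ge\prod_{i=0}^{j-1}\Big(1+\frac\delta{2m+2i}\Big).
\]
Choose $m_0\ge\max(C_\eps,2N/c_\eps)$, with the constants of Proposition \ref{prop:reverse}. Let $\delta=c_\eps m$ if $m\ge m_0$, and $\delta=2N$ otherwise. In both cases $R_j\ge(m_0+N)_j/(m_0)_j\ge c_{\eps,N}\,j^N$. It remains to bound $V(d+\delta)$.

Suppose that $m\ge m_0$. Then $\sum_jR_j\|f_j\|_2^2\le C\sum_j\|f_j\|_2^2<\infty$. Choose $j_0=j_0(\eps,N)$ such that $R_j\ge2C$ for $j\ge j_0$. Absorbing the terms with $j\ge j_0$ into the left-hand side gives $V(d+\delta)\le2C\sum_{j<j_0}\|f_j\|_2^2$. This is bounded by Proposition \ref{prop:low}.

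Suppose that $m<m_0$. Then $a\le\omega\sqrt{m_0}$ is as small as we wish, so $d\le2m_0$ and $n\ge d/a$ is large. Let $Y$ have density $\varphi/\int\varphi$. By Lemma \ref{le:small} its covariance satisfies $\|\Sigma\|\le4a\tr\Sigma$. Let $p=d+2N$ and let $v$ be a unit vector. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E(1-\ip\Theta v^2)^{-p/2}=\frac{\E|Y|^{2N}|P_{v^\perp}Y|^{-p}}{\E|Y|^{-d}}\le\big(\E|Y|^{4N}\big)^{1/2}\big(\E|P_{v^\perp}Y|^{-2p}\big)^{1/2}(\tr\Sigma)^{d/2}.
\]
The covariance of $P_{v^\perp}Y$ has trace at least $\frac12\tr\Sigma$ and norm at most $\|\Sigma\|$. By Borell's lemma and Theorem \ref{thm:known}(iii), the right-hand side is at most $C_{\eps,N}$. The same bound follows for $V(p)$.
\end{proof}

\subsection{Linearization}

With $T$ as in Proposition \ref{prop:low}, put $F_1=f_1=L_1(A^\circ)$ and $F_2=L_2(T)$. These variables are centered and orthogonal.

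\begin{prop}\label{prop:linear}
If $\eta\le c$, then $\|W-1-F_1-F_2\|_2\le C\eta^2$.
\end{prop}

\begin{proof}
Let $C_0\ge1$ be such that $\|f_j\|_2\le(C_0j)^{C_0j}\eta^{\lceil j/2\rceil}$. Let $J$ be the largest integer with $(C_0J)^{C_0}\le\eta^{-1/4}$. By Proposition \ref{prop:low}, $\|f_2-F_2\|_2\le C\eta^2$, $\|f_j\|_2\le C\eta^2$ for $3\le j\le7$, and $\|f_j\|_2\le\eta^{j/4}$ for $8\le j\le J$. Proposition \ref{prop:high} with $\eps=1/2$ and $N=16C_0$ gives $\sum_{j>J}\|f_j\|_2^2\le CJ^{-N}\le C\eta^4$. Summing these bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
For (i) it suffices to consider sequences with $m\to\infty$ and $\tau\to\tau_*\in[0,1]$. If $\tau_*<1$, Propositions \ref{prop:fixed} and \ref{prop:high} give
\[
\E W^2=\sum_j\|f_j\|_2^2\to\sum_j\frac{(1/2)_j}{j!}\tau_*^j=(1-\tau_*)^{-1/2}.
\]
If $\tau_*=1$, Proposition \ref{prop:fixed} and Fatou's lemma give $\E W^2\to\infty$.

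The lower bound in (ii) follows from \eqref{eq:f1}. If $\eta\le c$, then Proposition \ref{prop:linear}, \eqref{eq:norm} and \eqref{eq:T} give
\[
\|W-1\|_2\le C\big(\sqrt\tau+\sqrt a\,\omega+\eta^2\big)\le C\big(\sqrt\tau+\sqrt a\,\omega\big),
\]
because $\omega\le\sqrt{2a}$. This is the upper bound. If $\eta>c$ and $\omega$ is small enough, then $\tau\ge c^2/4$, while $\Var W\le C_\eps$ by Proposition \ref{prop:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Let $K_0$ be the given body. For $U\in SL_n$, the mean section volume of $UK_0$ is a constant multiple of
\[
\int_{UK_0}|x|^{-d}dx=\int_{K_0}|Ux|^{-d}dx .
\]
As $\|U\|\to\infty$, the body $UK_0$ keeps its volume and lies in a slab whose width tends to zero. Hence the integral tends to zero, and a maximizer $K$ exists. Differentiating along $U=e^{tD}$ with $D$ symmetric and traceless gives $\int_Kq_D(x)|x|^{-d-2}dx=0$. In polar coordinates this reads $\E q_D(\Theta)=0$. Thus $\tau=0$ and $a=d/n$, so that $a^2/m\le1/k$ and $a^3/m=d^2/(n^2k)$. It remains to apply Theorem \ref{thm:variance}(ii).
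\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

In part (i), $\sigma$ is eventually bounded by Theorem \ref{thm:variance}. In part (ii), $\tau\le ad/m\to0$, so $\sigma\to0$ by the same theorem. Passing to subsequences, it suffices to treat the three cases below. Let $G$ be an $n\times r$ standard Gaussian matrix. We realize $P=GG^+$ as $P_H$ if $k\le d$, and as $P_{H^\perp}$ if $d<k$.

If $\sigma\to0$, then $\Var W\sim\sigma^2$ and $\tau\le2\Var W$. By \eqref{eq:nondeg}, $\omega^2=o(\sigma)$. Hence $\eta^2=o(\sigma)$, and Proposition \ref{prop:linear} gives
\begin{equation}\label{eq:reduction}
\|W-1-F_1-F_2\|_2=o(\sigma),\qquad \|F_1\|_2^2+\|F_2\|_2^2\sim\sigma^2 .
\end{equation}
Moreover $(\log W+\sigma^2/2-(W-1))/\sigma\to0$ in probability. So in the first two cases we only need the limit law of $(F_1+F_2)/\sigma$.

\subsection{The case $\sigma\to0$, $r/n\to0$}

Let $S_1=A^\circ$ and $S_2=T$. By \eqref{eq:fj}, $F_j=\pm b_j\ip{S_j}{P^{\otimes j}}$. With the same signs put
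\[
\tilde F_j=\pm\frac{b_j}{2^j(n/2)_j}\ip{S_j}{(GG^T)^{\otimes j}},\qquad j=1,2 .
\]
Given $P$, the matrix $GG^T$ is a standard Wishart matrix with $n$ degrees of freedom on the range of $P$. Its first two moments give $\E(\tilde F_j\mid P)=F_j$.

Since $S_j$ is traceless, $\ip{S_j}{(GG^T)^{\otimes j}}$ belongs to the Wiener chaos of order $2j$. Its kernel on $\R^n\otimes\R^r$ is $S_j\otimes\Sym(I_r^{\otimes j})$, and its variance is $4^jj!\,(r/2)_j|S_j|^2$. By \eqref{eq:norm},
\[
\|\tilde F_j\|_2^2=\frac{(n/2)_{2j}\,((n-1)/2)_j}{(n/2)_j^2\,((n-r)/2)_j}\,\|F_j\|_2^2=(1+o(1))\|F_j\|_2^2 .
\]
Hence $\|\tilde F_j-F_j\|_2=o(\sigma)$.

Let $g_j$ be the kernel of $\tilde F_j/\sigma$, so that $|g_j|\le C$. By \eqref{eq:T},
\[
\|g_2\|_*\le\frac{Cr\|T\|_*}{m^2\sigma}\le\frac{C\omega^2}\sigma\to0 .
\]
Each of the three contractions of $g_2$ with itself has norm at most $\|g_2\|_*|g_2|$. By Theorem \ref{thm:Gauss}(ii), $\tilde F_2/\sigma$ is asymptotically Gaussian and asymptotically independent of $\tilde F_1/\sigma$. By \eqref{eq:f1} and \eqref{eq:reduction}, its variance is $1-\tau/(2\sigma^2)+o(1)$. Finally,
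\[
\tilde F_1=\pm\frac{n+2}{2dk}\sum_i\alpha_i\chi_i^2,
\]
where the $\chi_i^2$ are independent with $r$ degrees of freedom and the sign is negative if $d<k$. For fixed $d$ this proves part (ii). If $r\to\infty$, then $\|g_1\|\le|g_1|/\sqrt r\to0$, so $\tilde F_1/\sigma$ is asymptotically Gaussian by Lindeberg's theorem. This proves part (i) in the present case.

\subsection{The case $\sigma\to0$, $\liminf r/n>0$}

Here constants may depend on $\liminf r/n$. We have $b_1,b_2\le C$ and $a\ge c$, so \eqref{eq:nondeg} means that $n\sigma\to\infty$. By \eqref{eq:norm} and \eqref{eq:reduction}, $|A^\circ|\le C\sqrt n\,\sigma$ and $|T|\le Cn\sigma$.

Write $F=F_1+F_2=\Phi(P)$, where $\Phi(Y)=\pm b_1\ip{A^\circ}Y+b_2\ip{T(Y)}{Y}$. Then
\[
\nabla\Phi(P)=\pm b_1A^\circ+2b_2T(P),\qquad \|\nabla^2\Phi\|\le C\|T\|_*\le C .
\]
For every symmetric $M$ the matrix $T(M)$ is traceless. Thus $\ip{T(P)}M=\ip{T(M)}P$ is centered and subgaussian with parameter $C|T(M)|/\sqrt n$. Summing over an orthonormal basis of matrices gives $\||T(P)|\|_4\le C|T|/\sqrt n$. Taking $M=v\otimes v$, with $v$ in a $\frac14$-net of the sphere of cardinality at most $9^n$, gives $\|\|T(P)\|\|_4\le C$. Therefore
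\[
\big\||\nabla\Phi(P)|\big\|_4\le C\sqrt n\,\sigma,\qquad \big\|\|\nabla\Phi(P)\|\big\|_4\le C .
\]
By \eqref{eq:derivatives}, $|\partial_\Delta P|\le2\|G^+\||\Delta|$, and the nuclear norm of $\partial_\Delta^2P$ is at most $C\|G^+\|^2|\Delta|^2$. Now regard $F$ as a function of $G$. The chain rule, the independence of $P$ and $\|G^+\|$, and \eqref{eq:smin} give
\[
\big\||\nabla F|\big\|_4\le C\sigma,\qquad \big\|\|\nabla^2F\|\big\|_4\le C/n .
\]
By Theorem \ref{thm:Gauss}(i), $d_{TV}(F,\cN(0,\Var F))\le C/(n\sigma)\to0$.

\subsection{The case $\sigma\to\sigma_*\in(0,\infty)$}

We compare $\varphi$ with a Gaussian function, which amounts to comparing a body with an ellipsoid. Put $\delta=m^{-1/4}$ and
\[
\bar A=(1-\delta)A+\delta\frac dnI,\qquad D=\bar A^{-1}-I,\qquad \varphi'=e^{-q_D/2}.
\]
The spectrum of $\bar A$ lies in $[\delta d/n,\,1-\delta k/n]$, so $\varphi'$ is admissible. Objects associated with $\varphi'$ are marked with a prime and defined using the same $H$. The function $\varphi'$ satisfies \eqref{eq:scale} with $A_0'=\bar A$. By Lemma \ref{le:mixture}(iii), $|A'-A|\le\sqrt2+\delta\sqrt m=o(\sqrt m)$, and so $\tau'-\tau\to0$. By \eqref{eq:Wick} and \eqref{eq:norm}, $\|f_j-f_j'\|_2\to0$ for each $j$. Proposition \ref{prop:high} applies to both functions, whence
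\begin{equation}\label{eq:ellipsoid}
\|W-W'\|_2\to0 .
\end{equation}
That proposition and \eqref{eq:hyper} also show that the variables $(W')^2$ are uniformly integrable.

Let $B=D$ if $k\le d$, and $B=D^{-1}$ otherwise. In both cases the spectrum of $B$ lies in $[\delta r/n,\,2/\delta]$. The integral of $\varphi'$ over $H$ is proportional to the power $-1/2$ of the determinant of the compression of $D$ to $H$. This determinant equals $\det D$ times the determinant of the compression of $D^{-1}$ to $H^\perp$. Thus
\[
\log W'=\mathrm{const}-\tfrac12\log\det(G^TBG)+\tfrac12\log\det(G^TG).
\]
The function $Y\mapsto\frac12\log\det(Y^TY)$ has gradient $(Y^+)^T$, of norm at most $\sqrt r\,\|Y^+\|$. By \eqref{eq:derivatives}, its Hessian has norm at most $2\|Y^+\|^2$. For $Y=B^{1/2}G$ we have $\|B\|\|Y^+\|^2\le2n\|G^+\|^2/(\delta^2r)$. Hence, by \eqref{eq:smin},
\[
\big\||\nabla\log W'|\big\|_4\le\frac C\delta,\qquad \big\|\|\nabla^2\log W'\|\big\|_4\le\frac C{\delta^2r}.
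\]
The product of these bounds is at most $Cm^{-1/4}$.

The variance of $\log W'$ is bounded away from zero. Otherwise uniform integrability and $\E W'=1$ would give $\E(W')^2\to1$ along a subsequence, whereas $\E(W')^2\to e^{\sigma_*^2}$. By Theorem \ref{thm:Gauss}(i), the law of $\log W'$ is within $o(1)$ in total variation of some $\cN(x_n,y_n^2)$. Since $\E W'=1$ and $\E(W')^2$ is bounded, $W'$ stays in a fixed compact subset of $(0,\infty)$ with probability bounded below. Thus $x_n$ and $y_n$ are bounded. By uniform integrability, every limit point $(x,y)$ satisfies $e^{x+y^2/2}=1$ and $e^{2x+2y^2}=e^{\sigma_*^2}$. So $\log W'$ converges in law to $\cN(-\sigma_*^2/2,\sigma_*^2)$, and by \eqref{eq:ellipsoid} so does $\log W$. This completes the proof of Theorem \ref{thm:CLT}. \qed

\section{Proofs of Corollaries \ref{cor:iso} and \ref{cor:M}}\label{sec:cor}

\begin{lemma}\label{le:M}
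Let $\varphi$ be an admissible probability density with $\varphi\le e^{bn}$ and $\int\varphi\, e^{-|x|^2/2}\ge e^{-bn}$. If $\eps n\le d\le(1-\eps)n$ and $n\ge C_{b,\eps}$, then $\tau\le1-c_{b,\eps}$.
\end{lemma}

\begin{proof}
We do not dilate $\varphi$ here. Let $g(s)=\int\varphi(y)\exp(-e^{2s}|y|^2/2)\,dy\le1$, let $s_*$ be the minimum point of $\psi$, and let $B=A_{s_*}$. Then $e^{d\cdot s_*}g(s_*)\ge g(0)\ge e^{-bn}$, so $s_*\ge-b/\eps$. The density of $\mu_{s_*}$ is at most
\[
e^{bn-ns_*}/g(s_*)\le e^{2bn-ks_*}\le e^{3bn/\eps}.
\]
Its entropy is therefore at least $-3bn/\eps$. It is also at most $\frac12\log\det(2\pi eB)$, so $\det B\ge e^{-C_{b,\eps}n}$. Since $B\preceq I$, there is $\delta=\delta(b,\eps)>0$ such that at most $k/2$ eigenvalues of $B$ are smaller than $\delta$. As $\tr(I-B)=k$, we get
\[
m-|B^\circ|^2=\tr\big(B(I-B)\big)\ge\delta k/2\ge\delta m/2 .
\]
Lemma \ref{le:mixture}(iii) gives $|A-B|\le\sqrt2$, which finishes the proof.
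\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:M}]
An isotropic density satisfies the assumptions of Lemma \ref{le:M} with a universal $b$, by Theorem \ref{thm:known}(ii) and Jensen's inequality. If $K$ is in $M$-position, dilate it to volume one. The ball of volume one has radius at most $\sqrt n$, so $\mathbf 1_K$ satisfies the assumptions with $b+1$ in place of $b$. Thus $\limsup\tau<1$, and $\sigma$ is eventually bounded. Along subsequences where $\sigma$ has a positive limit we apply Theorem \ref{thm:CLT}(i). Along those where $\sigma\to0$ we have $W\to1$ in $L_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $\Sigma_t$ be the covariance of the density proportional to $\varphi\, e^{-t|x|^2/2}$. Then $\Sigma_0=I$, $\Sigma_t\preceq I/t$ and $\Sigma_t'=-\frac12\Cov_t(|x|^2,x\otimes x)$. By \eqref{eq:quadratic} and the Cauchy--Schwarz inequality, $|\Sigma_t^{-1/2}\Sigma_t'\Sigma_t^{-1/2}|\le C_1|\Sigma_t|$. Differentiating $\tr(\log\Sigma_t)^2$, we deduce that
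\[
|\log\Sigma_t|\le C_1\int_0^t|\Sigma_v|\,dv .
\]
Suppose that $|\Sigma_v|\le2\sqrt n$ on $[0,t]$, where $t<1$. Then $|\log\Sigma_t|\le2C_1t\sqrt n$. The function $(x-1)/\log x$ is increasing and $\Sigma_t\preceq I/t$, so
\[
|\Sigma_t-I|\le\frac{|\log\Sigma_t|}{t\log(1/t)}\le\frac{2C_1\sqrt n}{\log(1/t)}.
\]
By continuity, for all $t\le t_0:=e^{-4C_1}$ we obtain
\begin{equation}\label{eq:iso}
|\log\Sigma_t|\le2C_1t\sqrt n,\qquad |\Sigma_t-I|\le\sqrt n/2,\qquad \tr\Sigma_t\ge n/2 .
\end{equation}
Under the normalization \eqref{eq:scale} we have $A_0=t\Sigma_t$, where $t$ is the unique solution of $t\tr\Sigma_t=d$. If $d\le t_0n/2$, then $t\le2d/n$.

If $d\le\sqrt n$, then $|\log\Sigma_t|\le C$. Hence $a_0\le Cd/n$ and $|A_0^\circ|\le Ct|\log\Sigma_t|\le Cd^2n^{-3/2}$. Lemma \ref{le:small} gives $a\le Cd/n$ and $\tau\le C(d/n)^3$, and we apply Theorem \ref{thm:variance}(ii).

If $\sqrt n\le d\le cn$, then $|A_0^\circ|\le d/\sqrt n$ by \eqref{eq:iso}. Lemma \ref{le:mixture}(iii) gives $\tau\le C(d/n+1/d)\le Cd/n\le1/2$. Also $a^3/m\le2/d\le2d/n$, and the same theorem applies.

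If $cn\le d\le n/2$, then $\Var W\le C$ by Lemma \ref{le:M} and Theorem \ref{thm:variance}(ii).
\end{proof}

\section{Proof of Proposition \ref{prop:examples}}\label{sec:examples}

(i) Take $\varphi(x)=\exp(-\sum_i|x_i|^p)$ for $p<\infty$, and the indicator of the cube for $p=\infty$. This gives the same $W$ as $B_p^n$, and $\tau=0$. The measure $\mu_s$ is a product of identical laws with variance $u/n$. Let $\gamma_p(u/n)$ be their excess kurtosis, that is, the fourth cumulant divided by the squared variance. This defines a bounded continuous function on $[0,1)$ which does not depend on $n$. The value $\gamma_p(0)$ corresponds to a one-dimensional factor of $\varphi$.

We check that $\gamma_p$ does not vanish. For $p<\infty$, a coordinate $Y$ has density $e^{-U}$ with $U'(y)/y$ strictly monotone on $(0,\infty)$. Integration by parts gives $\E YU'(Y)=1$ and $\E Y^3U'(Y)=3\E Y^2$. Chebyshev's association inequality, under the law of $Y$ weighted by $y^2$, shows that $\E Y^4\ne3(\E Y^2)^2$. For $p=\infty$ we have $\gamma_p(0)=-6/5$. A standard Gaussian variable conditioned on $[-L,L]$, with variance $v$, has fourth cumulant $(1-v)(3v-L^2)<0$.

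Now $M_2=n^{-2}\E_\nu[\gamma_p(u/n)u^2]\,(\sum_ie_i^{\otimes4})^\circ$, and $|(\sum_ie_i^{\otimes4})^\circ|^2=n+O(1)$ by \eqref{eq:trace}. Integration by parts gives
\[
\E_\nu(u-d)^2=\E_\nu\psi''=2d-\E_\nu\Var_s|x|^2,
\]
and $\Var_s|x|^2\le Cu^2/n$. Hence $\E_\nu u^2\sim d(d+2)$ and $(u-d)/n\to0$ in probability. Since $u\le d\zeta^2$, we obtain $\E_\nu[\gamma_p(u/n)u^2]\sim\gamma_p(d/n)\,d(d+2)$. By \eqref{eq:norm},
\[
\|f_2\|_2^2\sim\gamma_p(d/n)^2\,\frac{d(d+2)}{8nk^2}.
\]
As $\eta^2=\omega^2=d/(nk)=o(\|f_2\|_2)$, Propositions \ref{prop:low} and \ref{prop:linear} give the formula for the variance and condition \eqref{eq:nondeg}. Theorem \ref{thm:CLT} applies along every subsequence on which $d$ is constant or tends to infinity.

(ii) Let $n$ be even and $K=[-\sqrt3,\sqrt3]^{n/2}\times\sqrt{n/2+2}\,B_2^{n/2}$. In the notation of Section \ref{sec:cor}, $t\Sigma_t$ is scalar on each factor. On the cube its eigenvalue $v(t)$ does not depend on $n$, increases from $0$ to $1$, and satisfies $v(t)<\min(t,1)$. On the ball its eigenvalue tends to $\min(t,1)$ locally uniformly, by Laplace's method. If $d/n\to\alpha\in(0,1)$, the solution of $t\tr\Sigma_t=d$ converges to the solution of $v(t)+\min(t,1)=2\alpha$. Hence $|A_0^\circ|^2/m$ has a positive limit, and by Lemma \ref{le:mixture}(iii) so does $\tau$. We conclude by Corollary \ref{cor:M} and Theorem \ref{thm:variance}(i).

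(iii) Let $w(y)=\cos y-\frac14e^{3/4}\cos2y$ and $\varphi(x)=(1+\delta w(x_1))e^{-|x|^2/2}$. This function is admissible for a small universal $\delta>0$. By Ball's theorem \cite{Ball}, $h^{1/k}$ is the radial function of a symmetric convex body, which has the same $W$. The integral $\int_H\varphi$ is proportional to $1+\delta U(|P_He_1|^2)$, where
\[
U(t)=e^{-t/2}-\tfrac14e^{3/4-2t},\qquad U'(1/2)=0\ne U''(1/2).
\]
For $k=n/2$, the variable $\sqrt n\,(|P_He_1|^2-1/2)$ converges with all moments to $\cN(0,1/2)$. Hence $n(W-1)$ converges with all moments to a nonzero multiple of $g^2-1$. Thus $\sigma$ is of order $1/n$ and $\tau\le2\Var W\to0$. Since $m=n/4$ and $1/2\le a\le1$, the proof is complete. \qed

\end{document}
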